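# An inverse theorem for the Chebotarev invariant, and a polynomial bound in the degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Chebotarev invariant $C(G)$ is the expected number of random conjugacy classes needed to generate a finite group $G$. Kowalski and Zywina observed that it is large for elementary abelian groups of large rank and for one-dimensional affine groups. We prove, with polynomial bounds, that every group with large Chebotarev invariant has a large section of one of these two kinds. The dependence on the affine sections is optimal. Consequently $C(G)$ is polynomially bounded in the degree of any faithful permutation or complex representation. Thus polynomially many random Frobenius classes generate the Galois group of any polynomial of degree $n$. The main step is a lower bound for the proportion of elements with eigenvalue $1$ in an arbitrary finite linear group.

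## 1. Introduction

Elements $g_1,\dots,g_t$ of a finite group $G$ *invariably generate* $G$ if they generate it after each is replaced by any conjugate. Equivalently, for every maximal subgroup $M$, some $g_i$ is a *derangement* (has no fixed point) on $G/M$.

Draw independent uniform elements of $G$, and let $\tau_G\ge1$ be the first time at which they invariably generate $G$. Kowalski and Zywina [KZ] introduced the *Chebotarev invariant* $C(G)=\mathbf E\,\tau_G$. If $G$ is a Galois group over $\mathbb Q$, then $C(G)$ is the limit, as $y\to\infty$, of the expected number of random primes $p\le y$ needed for their Frobenius classes to generate $G$. They asked how efficient this classical way of recognising a Galois group is.

Two families from [KZ] have large invariant. For $k\mid q-1$, let $\operatorname{Aff}(q,k)$ be the group of maps $x\mapsto ax+b$ of $\mathbb F_q$ with $a^k=1$. Its derangements are the nontrivial translations, which have density less than $1/k$. Hence
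$$C\big((\mathbb Z/p)^k\big)\ge k,\qquad C\big(\operatorname{Aff}(q,k)\big)>k. \tag{1}$$

### Previous results

Kowalski and Zywina asked whether $C(G)=O(\sqrt{|G|})$. Kantor, Lubotzky and Shalev [KLS] proved $O(\sqrt{|G|\log|G|})$, and Lucchini [L2] proved the conjectured bound. Lucchini and Tracey [LT1] improved it to $(1+o(1))\sqrt{|G|}$. They also proved an inverse theorem at this extreme scale [LT2]: if $C(G)>a\sqrt{|G|}$ for a fixed $a>0$, then $G$ has a large section $\operatorname{Aff}(q,k)$. (A *section* is a quotient of a subgroup.)

Much better bounds are known in special families. The invariant is bounded for symmetric groups [LP, KZ] and for simple groups, and is $O(\log 2k)$ for a product of $k$ nonabelian simple groups [ALT].

For a single transitive action of degree $N>1$, the proportion of derangements is at least $1/N$ [CC]. Garzoni [Ga] improved this to $1/(2\sqrt N)$ for large $N$, unless the group is primitive and Frobenius.

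For the Galois group of a polynomial of degree $n$, both $|G|$ and the relevant degrees $N$ can be exponential in $n$. I know of no earlier general bound for $C(G)$ that is polynomial in $n$.

### New results

For a nontrivial finite group $G$, define:

- $r(G)$, the largest $k$ such that some $(\mathbb Z/p)^k$ is a section of $G$;
- $m(G)$, the largest $k$ such that some $\operatorname{Aff}(q,k)$ is a section of $G$.

Throughout, $c$ and all implied constants are absolute.

**Theorem A.** *Let $G$ be a nontrivial finite group, with $r=r(G)$ and $m=m(G)$. Then*
$$\max(r,m)\ \le\ \max_{H\le G}C(H)\ \le\ (2r)^c\,m\log(2m).$$
*Moreover, $\mathbf P\big(\tau_G>(2r)^c\,m\,(\log(2m)+\lambda)\big)\le e^{-\lambda}$ for all $\lambda\ge0$.*

So, up to a polynomial, the examples (1) are the only causes of slow invariable generation. The factor $m\log m$ is optimal already for $r=1$, and there are groups with $C(G)\ge rm$ for arbitrarily large $r$ and $m$ (§7).

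**Theorem B.** *In every transitive action of $G$ on at least two points, the proportion of derangements is at least $1/\big((2r)^c m\big)$.*

**Corollary C.** *Let $G$ be a nontrivial finite group.*

1. *If $G\le S_n$ or $G\le \mathrm{GL}_n(\mathbb C)$, then $C(G)\le(2n)^c$. In every transitive action of $G$ on at least two points, the proportion of derangements is at least $(2n)^{-c}$.*
2. *If $G\le S_n$, then $C(G)\le (2r(G))^c\,n\log(2n)$.*
3. *For $d\ge2$, the largest Chebotarev invariant of a subgroup of $\mathrm{GL}_d(q)$ lies between $q^{d-1}$ and $q^{d-1}(2d\log q)^c$.*
4. *$G$ has a section $\operatorname{Aff}(q,k)$ with $k\ge C(G)/(2\log|G|)^c$.*

Part 4 is an inverse theorem valid at every scale. Part 1 applies to the splitting field $K$ of any rational polynomial of degree $n$: on average, at most $(2n)^c$ random Frobenius classes are needed to generate $\operatorname{Gal}(K/\mathbb Q)$. It also shows that an irreducible nonlinear polynomial that splits in $K$ has no root modulo a set of primes of density at least $(2n)^{-c}$, however large its own degree.

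These results rest on a theorem about linear groups. Write $\alpha(H,V)$ for the proportion of elements of $H$ with eigenvalue $1$ on $V$.

**Theorem D.** *Let $V$ have dimension $D\ge1$ over an algebraically closed field $\mathbb K$ of any characteristic, and let $H\le\mathrm{GL}(V)$ be finite. If every eigenvalue of every element of $H$ has order at most $m$, then*
$$\alpha(H,V)\ge \frac1{m\,D^{c}}.$$

Cyclic groups of scalars show that the dependence on $m$ is optimal.

### Method and credits

An integrality argument gives many elements with eigenvalue $1$ in a group of small exponent. Cauchy–Schwarz transfers this from a subgroup to the whole group when there are few double cosets (§2). We construct subgroups with both properties from parabolic subgroups whose blocks have size about the square root of the rank (§3). Quasisimple components are treated separately (§§4–5).

The integrality of Adams operations is classical; Boltje and Navarro [BN] use it to detect orders of eigenvalues. The Cauchy–Schwarz step is akin to that of [GIS]. The link between $C(G)$ and eigenvalue $1$ appears in [L2, LT1], and the reduction to primitive linear groups is used in [LT2, Ga]. For counting by maximal tori, compare [NP]. The proofs use the classification of finite simple groups.

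## 2. Integrality and double cosets

For a finite group $A$, put
$$\xi(A)=\min_{Q\le A}\ \exp(Q)^2\,|Q\backslash A/Q|,$$
where $\exp(Q)$ is the exponent of $Q$.

**Lemma 2.1.** *Let $\rho:H\to\mathrm{GL}_n(\mathbb K)$ be a representation of a finite group. Let $Z$ be a central subgroup that $\rho$ maps isomorphically onto a group of scalars. Then the proportion of $h\in H$ such that $\rho(h)$ has an eigenvalue in $\rho(Z)$ is at least $1/(n^2\xi(H/Z))$.*

*Proof.* Let $S$ be the set of these elements. Choose $Q/Z$ attaining $\xi(H/Z)$, and put $e=\exp(Q/Z)$ and $z=|Z|$.

Embed the group of roots of unity of $\mathbb K$ in $\mathbb C^\times$, and let $\chi(h)$ be the sum of the images of the eigenvalues of $\rho(h)$. By Brauer's characterisation of characters, $\chi$ is a virtual character of $H$. Since Adams operations preserve virtual characters, so is $h\mapsto\chi(h^i)$ for each $i\ge1$.

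For $h\in Q$, every eigenvalue $\lambda$ of $\rho(h)$ satisfies $\lambda^{ze}=1$. The number of eigenvalues lying in $\rho(Z)$, with multiplicity, is therefore
$$a(h)=\frac1e\sum_{j=1}^e\chi(h^{zj}).$$
Thus the mean of $a$ over $Q$ lies in $\frac1e\mathbb Z$. It is positive, because $a\ge0$ and $a(1)=n$. As $a\le n$, we obtain $|S\cap Q|/|Q|\ge1/(ne)$.

Let $\pi$ be the permutation character of $H$ on $H/Q$. The mean of $\pi^2$ is $|Q\backslash H/Q|$. Since $S$ is closed under conjugation, Frobenius reciprocity and Cauchy–Schwarz give
$$\frac1{ne}\le\frac{|S\cap Q|}{|Q|}=\frac1{|H|}\sum_{h\in S}\pi(h)\le\Big(\frac{|S|}{|H|}\,|Q\backslash H/Q|\Big)^{1/2}.\qquad\square$$

## 3. Subgroups of small exponent with few double cosets

**Proposition 3.1.** *Suppose that $A$ has a series of normal subgroups whose $i$th factor is a section of $\mathrm{GL}_{k_i}(s_i)$, with $s_i$ prime. Then $\xi(A)\le\big(\prod_i s_i^{k_i}\big)^{O(1)}$.*

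For a simple group of Lie type, let $\ell$ be the rank of the ambient algebraic group and $q$ the usual field parameter. For Suzuki and Ree groups, $q$ is an odd power of $2$ or $3$. Define the weight of a finite simple group $T$ by
$$w(T)=\begin{cases}2^a&T=A_a,\\ q^\ell&T\text{ of Lie type},\\ |T|&T\text{ cyclic or sporadic}.\end{cases}$$
We count the Tits group as sporadic, and fix one description of each group that has several.

**Lemma 3.2.** *Every finite simple group $T$ has a self-normalising subgroup $P_T$, with $\operatorname{Aut}(T)$-invariant conjugacy class, such that $\exp(P_T)$ and $|P_T\backslash T/P_T|$ are at most $w(T)^{O(1)}$.*

*Proof.* Unless $T$ is classical with $\ell\ge9$, take $P_T=T$. Indeed, $\exp(A_a)\le\operatorname{lcm}(1,\dots,a)=2^{O(a)}$, and in the other cases $|T|\le w(T)^{O(1)}$.

Let $T$ be classical with $\ell\ge9$, and put $b=\lceil\sqrt\ell\,\rceil$. Let $P_T$ be the parabolic subgroup obtained by deleting the following nodes of the ambient Dynkin diagram, in the standard numbering:

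- in type $A_\ell$, the nodes $i$ with $b\mid i$ or $b\mid \ell+1-i$;
- in types $B_\ell,C_\ell,D_\ell$, the nodes $i\le\ell-2$ with $b\mid i$.

This set of $O(b)$ nodes is invariant under diagram symmetries. So $P_T$ is defined for the twisted groups too, and its class is $\operatorname{Aut}(T)$-invariant. Parabolic subgroups are self-normalising.

The preimage of $P_T$ in the classical matrix group preserves a flag whose factors have dimension $O(b)$. The eigenvalues of its elements therefore lie in fields $\mathbb F_{q^j}$ with $j=O(b)$. Unipotent elements have order at most $q^{O(\ell)}$. Hence
$$\exp(P_T)\le q^{O(\ell)}\prod_{j\le O(b)}(q^j-1)\le q^{O(\ell)}.$$

By the Bruhat decomposition, $|P_T\backslash T/P_T|=|\mathcal W_J\backslash\mathcal W/\mathcal W_J|$, where $\mathcal W$ is the relative Weyl group and $\mathcal W_J$ corresponds to $P_T$. We have $S_n\le\mathcal W\le\{\pm1\}\wr S_n$ for some $n\le\ell+1$, and $\mathcal W_J$ contains a Young subgroup $Y$ with $t=O(b)$ blocks.

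The $Y$-double coset of a signed permutation is determined by how many points of block $i$ it sends to block $j$ with each sign. These are $2t^2$ nonnegative integers with sum $n$. So there are at most $2^{n+2t^2}=2^{O(\ell)}$ double cosets. $\square$

**Lemma 3.3.** *If $A$ is a section of $\mathrm{GL}_k(s)$, with $s$ prime, then $\prod w(T)\le s^{O(k)}$. Here the product runs over the composition factors $T\not\cong\mathbb Z/s$ of $A$, with multiplicity.*

*Proof.* We may assume $A\le\mathrm{GL}_k(s)$. For every simple $T$ we choose a soluble subgroup $S_T$ with $\operatorname{Aut}(T)$-invariant class, such that
$$w(T)\le |S_T|_{s'}^{\,O(1)}\qquad\text{if } T\not\cong\mathbb Z/s.$$
The choices are as follows.

- If $T$ is cyclic, take $T$.
- If $T=A_a$, take a Sylow subgroup for a prime in $\{2,3\}\setminus\{s\}$. It has order at least $2^{\lfloor a/3\rfloor}$.
- If $T$ is of Lie type in characteristic $p\ne s$, take a Sylow $p$-subgroup. It has order at least $q^\ell$.
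- If $T$ is of Lie type in characteristic $s$ and $q\ge3$, take a Borel subgroup. The $s'$-part of its order is at least $(q-1)^{\ell/2}/(\ell+1)$.
- If $q=s=2$ and $\ell\ge9$, take a Sylow $3$-subgroup. By the order formulas it has order at least $3^{\lfloor\ell/2\rfloor}$.

These choices work outside a finite list of groups that is independent of $s$. For the groups on that list, take a nontrivial Sylow subgroup for any prime other than $s$.

We claim that every finite group $A$ has a soluble subgroup $B$ of order divisible by $\prod_T|S_T|$, the product over all composition factors. Let $N=T^a$ be a minimal normal subgroup, put $S=S_T^a$, and choose $\bar B\le A/N$ by induction. The Frattini argument gives $A=N\,N_A(S)$. Choose $B_0\le N_A(S)$ minimal with image $\bar B$. Then $B_0\cap N$ lies in the Frattini subgroup of $B_0$, so $B_0$ is soluble. The group $B=SB_0$ proves the claim.

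A Hall $s'$-subgroup of $B$ is completely reducible on $\mathbb F_s^k$ by Maschke's theorem. A soluble completely reducible subgroup of $\mathrm{GL}_k(s)$ has order at most $s^{9k/4}$, by Pálfy [Pa] and Wolf [Wo]. Thus $\prod_T|S_T|_{s'}\le s^{9k/4}$. $\square$

*Proof of Proposition 3.1.* Refine the series to a chief series. We construct $Q\le A$ that induces $P_T^a$ on each chief factor $T^a$ and satisfies
$$|Q\backslash A/Q|\le\prod_T|P_T\backslash T/P_T|, \tag{2}$$
the product being over all composition factors.

Let $N=T^a$ be the lowest nontrivial term, put $P=P_T^a$, and choose $\bar Q\le A/N$ by induction. We have $A=N\,N_A(P)$ and $N_N(P)=P$. Let $Q$ be the preimage of $\bar Q$ in $N_A(P)$. Then $Q\cap N=P$ and $QN/N=\bar Q$.

Represent a given $\bar Q$-double coset by an element $x\in N_A(P)$. Every $Q$-double coset above it meets $xN$. As $xP=Px$, the elements $x\nu$ and $x\nu'$ lie in the same $Q$-double coset whenever $\nu'\in P\nu P$. So there are at most $|P\backslash N/P|$ double cosets above the given one. This proves (2).

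Abelian factors contribute $1$ to (2). Lemmas 3.2 and 3.3 therefore bound (2) by $\prod_i s_i^{O(k_i)}$.

Let $Q_i$ be the subgroup induced by $Q$ in the $i$th factor of the original series. The $s_i$-part of $\exp(Q_i)$ is at most $s_i^{k_i}$, since this bounds element orders in $\mathrm{GL}_{k_i}(s_i)$. The remaining part is at most the product of $\exp(P_T)$ over the composition factors $T\not\cong\mathbb Z/s_i$ of that factor. By the same lemmas, this is at most $s_i^{O(k_i)}$. Finally, $\exp(Q)\le\prod_i\exp(Q_i)$. $\square$

## 4. Quasisimple linear groups

Let $L\le\mathrm{GL}(W)$ be finite, quasisimple and irreducible over $\mathbb K$. Let $\operatorname{Aut}(L,W)$ be the group of automorphisms of $L$ that preserve the isomorphism class of $W$.

Call $(L,W)$ *toral* if there is a probability distribution on the abelian subgroups $\mathcal T\le L$ with the following property. If we choose $\mathcal T$ and then a uniform element of $\mathcal T$, its characteristic polynomial on $W$ has the same law as that of a uniform element of $L$.

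**Lemma 4.1.** *Let $n=\dim W$. Then:*

*(a) $|\operatorname{Aut}(L,W):\operatorname{Inn}(L)|\le n^{O(1)}$;*

*(b) either $(L,W)$ is toral or $\alpha(L,W)\ge n^{-O(1)}$.*

*Proof.* Put $T=L/Z(L)$, so that $\operatorname{Out}(L)$ embeds in $\operatorname{Out}(T)$. Since $n\ge2$, we may discard finitely many $T$, including the sporadic groups and those with exceptional Schur multiplier.

If $T$ is of Lie type with $q=p^f$, the field automorphisms form a cyclic subgroup of $\operatorname{Out}(T)$ of order at most $3f$ and index at most $6(\ell+1)$.

*Case 1: $T$ is of Lie type in characteristic $p\ne\operatorname{char}\mathbb K$.* The Landazuri–Seitz bounds [LS] give $q^\ell\le n^{O(1)}$, which proves (a).

The group $T$ is a section of some $\mathrm{GL}_k(p)$ with $p^k\le q^{O(\ell)}$. The centre of $L$ consists of scalars of determinant $1$, so has order at most $n$. As $\mathbb Z/s\le\mathrm{GL}_2(s)$, Proposition 3.1 gives $\xi(L)\le n^{O(1)}$. Lemma 2.1 with $Z=1$ proves (b).

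*Case 2: $T$ is of Lie type in characteristic $p=\operatorname{char}\mathbb K$.* Here $L$ is a quotient of $\mathbf G^\phi$, where $\mathbf G$ is simple and simply connected and $\phi$ is a Steinberg endomorphism.

By Steinberg's tensor product theorem [St], $W$ is uniquely of the form $\bigotimes_{j=0}^{f-1}W_j^{(p^j)}$ with the $W_j$ restricted irreducible $\mathbf G$-modules. (For Suzuki and Ree groups, their highest weights are supported on the short simple roots.) In particular $\ell\le n$. The set $J=\{j\in\mathbb Z/f: W_j\text{ is nontrivial}\}$ is nonempty, and $2^{|J|}\le n$. The standard generator of the field automorphisms shifts $J$ by one. So at most $3|J|$ field automorphisms preserve $W$, which proves (a).

Let $x\in\mathbf G^\phi$ be semisimple. Its centraliser $\mathbf C$ in $\mathbf G$ is connected and reductive. By two theorems of Steinberg [Ca, 3.4.1 and 6.6.1], the number of $\phi$-stable maximal tori of $\mathbf C$ and the number of unipotent elements of $\mathbf C^\phi$ both equal $|\mathbf C^\phi|_p^2$. So the number of elements of $\mathbf G^\phi$ with semisimple part $x$ equals the number of $\phi$-stable maximal tori of $\mathbf G$ containing $x$.

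Choose a $\phi$-stable maximal torus $\mathbf T$ with probability $|\mathbf T^\phi|/|\mathbf G^\phi|$, and then a uniform element of $\mathbf T^\phi$. By the last paragraph, the result has the law of the semisimple part of a uniform element. Thus $(L,W)$ is toral.

*Case 3: $T=A_a$ with $a$ large.* Part (a) is clear. Also $|Z(L)|\le2$, and $n\ge a-2$ by [KL, 5.3.7].

Every large integer congruent to $1$ modulo $4$ is a sum of three primes congruent to $3$ modulo $4$, by Vinogradov's theorem in progressions [Ay]. Write $a=p_1+p_2+p_3+j$ with such primes $p_i$ and $0\le j\le3$. Let the groups $B_i=\operatorname{Aff}(p_i,(p_i-1)/2)$ act on disjoint sets of $p_i$ points. Their product has odd order, so it lies in $A_a$ and lifts to $L$. Let $U_1\otimes U_2\otimes U_3\subseteq W$ be an irreducible submodule for it.

If the translations of $B_i$ act trivially on $U_i$, let $g_i$ be a nontrivial translation. Otherwise $p_i\ne\operatorname{char}\mathbb K$, and some nontrivial character of the translation group occurs in $U_i$. In that case let $g_i$ generate a point stabiliser of $B_i$. The group $\langle g_i\rangle$ permutes the nontrivial characters freely, so it fixes a nonzero vector of $U_i$.

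In all cases $g=g_1g_2g_3$ has eigenvalue $1$ on $W$. As a permutation it has at most $12$ cycles, so $|C_L(g)|\le2\cdot12!\,a^{12}$. Its conjugacy class alone gives $\alpha(L,W)\ge n^{-O(1)}$. $\square$

## 5. Proof of Theorem D

Suppose that $H\le\mathrm{GL}(V)$ is irreducible and primitive. By Clifford's theorem, $V$ is homogeneous for every normal subgroup. So every abelian normal subgroup lies in the scalar group $Z=Z(H)$. We recall a standard consequence.

**Lemma 5.1.** *If $N$ is the Fitting subgroup of such a group $H$, then $N/Z$ is abelian, of squarefree exponent, and of order at most $(\dim V)^2$.*

*Proof.* We have $Z(N)=Z$. If $N$ had class $j\ge3$, then $\gamma_{j-1}(N)$ would be abelian, normal and noncentral. So $N/Z$ is abelian.

Suppose its Sylow $s$-subgroup had exponent $s^e$ with $e\ge2$. The preimage of the $s^{e-1}$th powers in that subgroup would be abelian, because $[x^{s^{e-1}},y^{s^{e-1}}]=[x^{s^{2e-2}},y]=1$. It would also be normal and noncentral, which is impossible.

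Finally, coset representatives for $N/Z$ are eigenvectors, with distinct characters, for the conjugation action of $N$ on $\operatorname{End}(V)$. So they are linearly independent. $\square$

**Step 1: reduction to primitive groups.** Pass to an irreducible submodule of $V$. It is induced from a primitive module $V_0$ for a subgroup $I$ of index at most $D$, and $\alpha(H,V)\ge\alpha(I,V_0)/D$. The image of $I$ in $\mathrm{GL}(V_0)$ inherits the hypothesis on eigenvalues. We may therefore assume that $H$ is irreducible and primitive. Let $Z$ and $N$ be as above.

**Step 2: separating the components.** Let $L_1,\dots,L_k$ be the components of $H$, where possibly $k=0$, and let $E$ be their product. By homogeneity,
$$V=W_1\otimes\dots\otimes W_k\otimes U,$$
where $L_i$ acts faithfully and irreducibly on $W_i$ and trivially on the other factors. Put $D_i=\dim W_i$. Then $2^k\le\prod D_i\le D$.

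The restriction of $V$ to $L_i$ is a multiple of $W_i$, so $H$ permutes the pairs $(L_i,W_i)$ up to isomorphism. Identify all the pairs in each orbit with one fixed pair. Each $h\in H$ then determines a permutation $\sigma_h$ of the indices, together with an element of $\operatorname{Aut}(L_i,W_i)$ for each $i$.

Let $H_0$ be the subgroup on which all these automorphisms are inner, and $H_1$ the subgroup on which they are all trivial. Then $H_0=EH_1$ and $Z\le H_1$. Lemma 4.1(a) gives
$$|H:H_0|\le\prod_iD_i^{O(1)}\le D^{O(1)}. \tag{3}$$

Let $\Pi_\sigma$ be the operator that permutes the factors $W_i$ according to $\sigma$. For $h\in H_1$, the operator $h(\Pi_{\sigma_h}\otimes1)^{-1}$ commutes with $E$. By Schur's lemma,
$$h=\Pi_{\sigma_h}\otimes\rho(h),$$
where $\rho:H_1\to\mathrm{GL}(U)$ is a representation. The group $Z$ acts on $U$ by the same scalars as on $V$.

**Step 3: the group $H_1$.** The kernel of $H_1\to S_k\le\mathrm{GL}_k(2)$ is $C_H(E)$. This kernel acts on the elementary abelian Sylow subgroups of $N/Z$. Let $C_0$ be the kernel of its action on $N/Z$.

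The commutator map gives a homomorphism $C_0\to\operatorname{Hom}(N/Z,Z)$. Its kernel is $C_H(NE)=Z(NE)=Z$, since the generalised Fitting subgroup $NE$ contains its centraliser. Thus $C_0/Z$ is abelian, of squarefree exponent and of order at most $D^2$.

Note that $(\mathbb Z/s)^j\le\mathrm{GL}_{2j}(s)$. So $H_1/Z$ has a series as in Proposition 3.1 with $\prod s_i^{k_i}\le D\cdot D^2\cdot D^4$. Hence $\xi(H_1/Z)\le D^{O(1)}$, and Lemma 2.1 gives
$$\mathbf P_{h\in H_1}\big(\rho(h)\text{ has an eigenvalue in }Z\big)\ge D^{-O(1)}. \tag{4}$$

**Step 4: a random element of $H_0$.** Choose $h\in H_1$, $x_i\in L_i$ and $\zeta\in Z$ independently and uniformly. Then $g=\zeta x_1\cdots x_kh$ is uniform in $H_0$, and it acts as
$$\zeta\,\big((x_1\otimes\dots\otimes x_k)\Pi_{\sigma_h}\big)\otimes\rho(h).$$
Condition on an $h$ for which $\rho(h)$ has an eigenvalue $\theta\in Z$.

Consider a cycle $\gamma$ of $\sigma_h$, say $\gamma=(1\,2\,\cdots\,a)$. On the corresponding tensor factors the operator is
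$$v_1\otimes\dots\otimes v_a\longmapsto x_1v_a\otimes x_2v_1\otimes\dots\otimes x_av_{a-1}.$$
Put $y_\gamma=x_1x_a\cdots x_2$, regarded as an element of the first component in the cycle. If $y_\gamma v=\lambda v$, then $v\otimes x_2v\otimes\dots\otimes x_a\cdots x_2v$ is an eigenvector of this operator with eigenvalue $\lambda$. So $g$ has eigenvalue $1$ whenever the $y_\gamma$ have eigenvalues $\lambda_\gamma$ with
$$\zeta\prod_\gamma\lambda_\gamma=\theta^{-1}. \tag{5}$$

The $y_\gamma$ are independent and uniform. By Lemma 4.1(b), with probability at least $\prod_i D_i^{-O(1)}\ge D^{-O(1)}$ we can take $\lambda_\gamma=1$ for all the non-toral cycles.

For the toral cycles, only the characteristic polynomials matter in (5). We may therefore replace the $y_\gamma$ by uniform elements $t_\gamma$ of independent random abelian subgroups $\mathcal T_\gamma$. Condition on these subgroups. For each, choose a common eigenvector, with character $\psi_\gamma$. Consider the homomorphism
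$$\Lambda:Z\times\prod_\gamma\mathcal T_\gamma\to\mathbb K^\times,\qquad \Lambda(\zeta,(t_\gamma))=\zeta\prod_\gamma\psi_\gamma(t_\gamma).$$
The $\mathcal T_\gamma$ lie in distinct components, so each value of $\Lambda$ is an eigenvalue on $V$ of the element $\zeta\prod t_\gamma\in H$. The image of $\Lambda$ is cyclic, and hence has order at most $m$. It contains $Z$, so it contains $\theta^{-1}$. Therefore $\Lambda=\theta^{-1}$ with probability at least $1/m$.

Together with (4), this gives $\alpha(H_0,V)\ge D^{-O(1)}/m$. Now (3) completes the proof. $\square$

## 6. Proofs of Theorems A and B

Put $r=r(G)$ and $m=m(G)$. Neither parameter increases on passing to a section. A finite group whose Sylow subgroups are all $r$-generated is $(r+1)$-generated, by Guralnick [Gu] and Lucchini [L1]. So every section of $G$ is $(r+1)$-generated.

Call a maximal subgroup $M$ *affine* if the primitive group induced on $G/M$ has abelian socle.

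### Non-affine maximal subgroups

These all contain the soluble radical $R$ of $G$. Put $\bar G=G/R$. We claim that
$$\log|\bar G|=O(r^3\log 2m). \tag{6}$$

Let $T$ be a nonabelian simple section of $G$. If $T=A_a$, then $a=O(r)$. If $T$ is of Lie type, then $\ell=O(r)$, because in the classical case its Weyl group contains $S_{\lfloor\ell/2\rfloor}$. Moreover, $T$ then involves $\mathrm{PSL}_2(q)$ or is a Suzuki group. So it involves $\operatorname{Aff}(q,(q-1)/\gcd(2,q-1))$, and $q\le2m+1$. In every case $\log|T|=O(r^2\log2m)$.

The socle of $\bar G$ is a product $T_1\times\dots\times T_k$ of such groups. They have even order, so $k\le r$. Simple groups are $2$-generated, so $|\bar G|\le k!\prod|\operatorname{Aut}T_i|\le k!\prod|T_i|^2$. This proves (6).

By Łuczak–Pyber and Fulman–Guralnick, a non-affine primitive group of degree $n$ has derangement proportion at least $\varepsilon/\log n$, with $\varepsilon>0$ absolute ([LP, FG1, FG2]; see [Ga, Theorem 1.5]). Hence:

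**(I)** There are at most $|\bar G|^{r+1}\le(2m)^{O(r^4)}$ non-affine maximal subgroups. For each, the proportion of derangements on $G/M$ is at least $\delta_0=\varepsilon'/(r^3m)$, with $\varepsilon'>0$ absolute.

### Affine maximal subgroups

Here $G$ acts on $G/M$ as $V\rtimes H$, where $V=\mathbb F_p^k$ with $k\le r$, and $H\le\mathrm{GL}(V)$ is irreducible. Let $S_M\subseteq G$ be the set of elements whose linear part has eigenvalue $1$.

Suppose $h\in H$ has an eigenvalue $\lambda\in\overline{\mathbb F}_p$ of order $j$. Then $V$ has an $\langle h\rangle$-submodule $V_0\cong\mathbb F_p(\lambda)$ on which $h$ acts as $\lambda$. The group $V_0\langle h\rangle$ maps onto $\operatorname{Aff}(|V_0|,j)$, so $j\le m$. Thus Theorem D applies, with some exponent $c_0$.

The map $v\mapsto hv+b$ has a fixed point exactly when $b\in(1-h)V$. We obtain:

**(II)** The set $S_M$ has density at least $\eta=1/(mr^{c_0})$. Given its linear part, a uniform element of $S_M$ has a fixed point on $G/M$ with probability at most $1/p$.

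*Proof of Theorem B.* A transitive action on at least two points maps onto a primitive action. Derangements of the latter are derangements of the former. By (I) and (II), their proportion is at least $\min(\delta_0,\eta/2)$. $\square$

### Counting the sets $S_M$

The number of affine maximal subgroups is not bounded in terms of $r$ and $m$. However, the number of distinct sets $S_M$ is. We use Burnside's trace argument.

**Lemma 6.1.** *Let $G$ be $d$-generated. Consider the irreducible representations $\rho:G\to\mathrm{GL}_D(\mathbb K)$ in which all eigenvalues have order at most $m$. Each satisfies $|\rho(G)|\le m^{2D^3}$. Up to isomorphism, there are at most $(d+1)^{D^4}m^{2(d+1)D^5}$ of them.*

*Proof.* All traces lie in a fixed set of at most $m^{2D}$ elements. The group $\rho(G)$ spans the matrix algebra $M_D(\mathbb K)$. So there are words $w_1,\dots,w_{D^2}$ of length less than $D^2$ in the generators whose images form a basis. There are at most $(d+1)^{D^4}$ possible lists of words.

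The trace form is nondegenerate, so $\rho(g)$ is determined by the $D^2$ traces $\operatorname{tr}\rho(gw_j)$. This proves the first claim.

Likewise, consider the traces $\operatorname{tr}\rho(xw_iw_j)$, where $x$ is $1$ or a generator. They determine the matrices of left multiplication by the generators in this basis. So they determine the module $M_D(\mathbb K)\cong\rho^{\oplus D}$, and hence $\rho$. There are $(d+1)D^4$ such traces. $\square$

The irreducible constituents of $V\otimes\overline{\mathbb F}_p$ are Galois conjugate, so any one of them determines $S_M$. If $p>m^{2r^3}$, the image of that constituent has order prime to $p$. It then lifts to an irreducible complex representation with the same orders of eigenvalues.

Apply Lemma 6.1 with $d=r+1$ and $D\le r$, over $\mathbb C$ and over each $\overline{\mathbb F}_p$ with $p\le m^{2r^3}$. This gives:

**(III)** The family $\mathcal S$ of distinct sets $S_M$ has size at most $(2m)^{O(r^6)}$.

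*Proof of Theorem A.* The invariant of a group is at least that of any quotient. So the lower bound follows from (1).

For the upper bound, draw $g_1,\dots,g_t$. By (II) and Chernoff's inequality, the probability that some $S\in\mathcal S$ contains fewer than $\eta t/2$ of the samples is at most $|\mathcal S|e^{-\eta t/8}$.

Fix an affine $M$ belonging to the prime $p$, and condition on the linear parts of the samples. By (II), the probability that at least $\eta t/2$ samples lie in $S_M$, and yet none is a derangement, is at most $p^{-\eta t/2}$.

The conjugacy class of $M$ is determined by a homomorphism $G\to\mathrm{AGL}_k(p)$ with $k\le r$. So the prime $p$ accounts for at most $r\,p^{r(r+1)^2}\le p^{(r+1)^3}$ classes. If $\eta t/2\ge(r+1)^3+2$, then
$$\sum_p p^{(r+1)^3-\eta t/2}\le2^{(r+1)^3+2-\eta t/2}.$$
For smaller $t$, the right side exceeds $1$ and bounds the probability trivially.

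Adding the contribution of (I), we get for all integers $t\ge0$
$$\mathbf P(\tau_G>t)\le|\mathcal S|e^{-\eta t/8}+2^{(r+1)^3+2-\eta t/2}+(2m)^{O(r^4)}e^{-\delta_0t}.$$
By (III), this is at most $(2m)^Be^{-t/(Bm)}$ for some $B=(2r)^{O(1)}$. This proves the tail bound. Integrating the tail gives $C(G)\le(2r)^{O(1)}m\log(2m)$. The same bound holds for all subgroups, because $r$ and $m$ are monotone. $\square$

## 7. Bounds in the degree, and sharpness

**Lemma 7.1.** *Let $X$ be a finite group with a normal Sylow $p$-subgroup $P$ and with $X/P$ cyclic. Let $y\in X$ have order prime to $p$.*

*(a) If $X$ is a transitive permutation group of degree $n$, then $y$ has order at most $n$.*

*(b) If $X\le\mathrm{GL}_n(\mathbb C)$ is irreducible, then $y^e$ is scalar for some $1\le e\le n^2$.*

*Proof.* The hypothesis on $X$ passes to sections. We first show that
$$X=K\,C_X(y')\quad\text{whenever }K\trianglelefteq X\text{ and }y'\in K\text{ is a }p'\text{-element}. \tag{7}$$
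Every conjugate of $y'$ lies in $(P\cap K)y'$. By the Schur–Zassenhaus theorem in $(P\cap K)\langle y'\rangle$, it is conjugate to $y'$ under $P\cap K$. This proves (7). We now use induction on $n$, the case $n=1$ being trivial.

(a) Suppose $X$ is primitive. If $P=1$, then $X$ is cyclic of order $n$. Otherwise $P$ is regular and elementary abelian, and $y$ is conjugate to a linear map of $P$. Such a map has order less than $n$.

Suppose instead that there is a system of $a$ blocks with $1<a<n$, and let $K$ be the kernel of the action on blocks. By induction $y^{e_0}\in K$ for some $e_0\le a$. Again by induction, $y'=y^{e_0e_1}$ is trivial on one block for some $e_1\le n/a$. By (7), $C_X(y')$ is transitive on the blocks. So $y'=1$.

(b) Suppose $X$ is primitive, with centre $Z$. By Lemma 5.1, $PZ/Z$ is elementary abelian of order at most $n^2$. So $y^e$ acts trivially on it for some $e\le n^2$. By coprime action, $y^e$ centralises $P$. It also lies in a cyclic complement to $P$, so it is central, and hence scalar.

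Suppose instead that $X$ permutes $a>1$ blocks of dimension $n/a$. By (a) and induction, some $y^e$ with $e\le a(n/a)^2$ fixes every block and is scalar on one of them. By (7), it is the same scalar on all of them. $\square$

*Proof of Corollary C.* Suppose $X_0\le G$ and $X_0/Y\cong\operatorname{Aff}(p^f,k)$. Let $P$ be a Sylow $p$-subgroup of the preimage of the translation group. By the Frattini argument, some $p'$-element $y\in N_{X_0}(P)$ has multiplier of order $k$. Then $X=P\langle y\rangle$ has a chief factor on which $y$ acts with order $k$.

If $X$ embeds in a product of its quotients, then by the Jordan–Hölder theorem this chief factor occurs in one of them. Apply Lemma 7.1 to the transitive or irreducible constituents of $X$. This gives
$$m(G)\le n\ \text{ if }G\le S_n,\qquad m(G)\le n^2\ \text{ if }G\le\mathrm{GL}_n(\mathbb C).$$

A finite $p$-subgroup of $\mathrm{GL}_n(\mathbb C)$ is monomial. Its diagonal subgroup is $n$-generated, and the quotient is a $p$-subgroup of $S_n$, of order at most $p^n$. So $r(G)\le2n$ in both cases. Parts 1 and 2 now follow from Theorems A and B.

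If $G\le\mathrm{GL}_d(q)$, then $k$ is at most the order of $y$ in $\mathbb F_q[y]^\times/\mathbb F_q^\times$. So $m(G)\le(q^d-1)/(q-1)<2q^{d-1}$. Also $r(G)\le d^2\log_2q$. Theorem A gives the upper bound in part 3. For the lower bound, $\mathrm{AGL}_1(q^{d-1})$ embeds in $\mathrm{GL}_d(q)$, and its derangement proportion is $q^{1-d}$.

Part 4 follows from Theorem A, since $r(G)\le\log_2|G|$ and $2m(G)\le|G|$. $\square$

**The factor $m\log m$ is needed.** For each prime $k\in(x/2,x]$, choose a prime $p_k>x$ with $p_k\equiv1\pmod k$, all distinct. Let $G=\prod_k\operatorname{Aff}(p_k,k)$. Its order is squarefree, so $r(G)=1$. In a nonabelian affine section, the translation group is the image of some $\mathbb F_{p_k}$, on which $G$ induces a group of order $k$. So $m(G)\le x$.

Invariable generation requires, for each $k$, a sample whose $k$th coordinate is a translation. These events are independent, and their number is $N\sim x/(2\log x)$. Therefore
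$$\mathbf P(\tau_G\le t)\le\big(1-(1-2/x)^t\big)^N.$$
This tends to $0$ for $t=\lfloor\frac14x\log x\rfloor$. Hence $C(G)\gg x\log x$.

**A factor $r$ is needed.** The group $G=\mathbb F_p^r\rtimes\mathbb F_p^\times$, with scalar action, has $r(G)=r$ and $m(G)=p-1$. Every non-translation is conjugate into $\mathbb F_p^\times$. So the translations in an invariably generating set must span $\mathbb F_p^r$, and $C(G)\ge r(p-1)=rm$.

The best exponents $c$ are not determined here. In Corollary C(1), the groups $\mathrm{AGL}_1(q)$ show that the growth is at least linear, and it remains open whether $C(G)=O(n)$.
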